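\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary count on singular cubic hypersurfaces]
{An elementary count of rational points on \\ a class of singular cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive multiple $n$ of $4$, Liu, Wu and Zhao found an asymptotic
formula, of the shape predicted by Manin, for the number of rational points of
bounded height on
$$
x^3=(y_1^2+\cdots+y_n^2)z.
$$
We give a short proof of their theorem, with the same error term, and correct
a numerical factor in its leading constants. Starting from the classical
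formula for sums of $n$ squares, the proof uses only M\"obius inversion and
the comparison of monotone sums with integrals.
\end{abstract}

\subjclass[2020]{11D45, 11N37}
\keywords{Cubic hypersurface; Manin's conjecture; sums of squares; convolution method.}

\maketitle

\section{Introduction}

\subsection{The result}
This note concerns the rational points of the cubic hypersurface
\begin{equation}\label{def:Sn}
S_n:\quad x^3=(y_1^2+\cdots+y_n^2)z
\end{equation}
in ${\mathbb P}^{n+1}$. For a vector in $\Z^{n+2}$ put
$$
H^*(x,y_1,\dots,y_n,z):=\max\Big\{|x|,\sqrt{y_1^2+\cdots+y_n^2},|z|\Big\}.
$$
The anticanonical height $H$ of a rational point is the value of $(H^*)^{n-1}$
at a primitive vector representing it. We write $N_n^*(B)$ for the number of
integral solutions of \eqref{def:Sn} with $xz\ne0$ and $H^*\le B$, and $N_n(B)$
for the number of rational points of $S_n$ with $xz\ne0$ and $H\le B$.

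Let $n=4k$, let $\mathrm B_{2k}$ denote the $2k$th Bernoulli number, and set
\begin{gather*}
A_n:=\frac{n}{(2^{2k}-1)|\mathrm B_{2k}|},\\
\theta_n:=\frac12-\frac1{2^{6k-1}}
+(-1)^k\bigg(\frac1{2^{2k+1}}+\frac3{2^{4k+2}}+\frac1{2^{6k}}\bigg),\\
\mathcal G_n:=\theta_n\,\zeta(6k-2)\prod_{p>2}\bigg(1-\frac1p\bigg)^2
\bigg(1+\frac2p+\frac3{p^{2k}}+\frac2{p^{4k-1}}+\frac1{p^{4k}}\bigg).
\end{gather*}
These three numbers are positive.

\begin{theorem}\label{thm1}
For each $n=4k$ with $k\ge1$, the formulae
\begin{align}
N_n^*(B)&=\mathcal C_n^*B^{n-1}(\log B)^2
\bigg\{1+O\bigg(\frac1{\log B}\bigg)\bigg\},\label{eq:N*}\\
N_n(B)&=\mathcal C_nB(\log B)^2
\bigg\{1+O\bigg(\frac1{\log B}\bigg)\bigg\}\label{eq:N}
\end{align}
hold as $B\to\infty$, with implied constants depending only on $n$, and with
$$
\mathcal C_n^*:=\frac{A_n\mathcal G_n}{3n-4},\qquad
\mathcal C_n:=\frac{\mathcal C_n^*}{2(n-1)^2\zeta(n-1)}.
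$$
In particular,
$$
\mathcal C_4^*=\frac{18\zeta(4)}{49\zeta(3)^2},\qquad
\mathcal C_4=\frac{\zeta(4)}{49\zeta(3)^3}.
$$
\end{theorem}

Apart from a correction to the constants, explained in \S\ref{constants}, this
is the theorem of Liu, Wu and Zhao \cite[Theorems 1.1 and 7.1]{LWZ}. Our
contribution is an elementary proof, which treats all $k$ at once.

\subsection{Manin's conjecture and earlier work}
By \cite[Proposition 2.1]{LWZ}, the variety $S_n$ has Picard rank one and two
crepant divisors. Manin's conjecture \cite{BM}, as extended to singular
varieties in \cite{BT}, therefore predicts the order of magnitude in
\eqref{eq:N}. This geometry plays no part in the counting, and we do not
revisit it.

In \cite{LWZ}, the function $N_n^*(B)$ is written as a difference of two sums.
The first is smoothed in two variables, and Perron's formula expresses the
smoothed sum as a double integral of a double Dirichlet series. The integral
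is evaluated by four contour shifts, using bounds for $\zeta$ in the critical
strip, and the smoothing is removed by finite differences. The second sum is
reduced to the first by a dissection into short intervals. The details are
given for $n=4$ and sketched for $n\ge8$.

Later work has sharpened the error term. Liu, Wen and Wu \cite{LWW} treat a
wider class of quadratic forms, and obtain \eqref{eq:N*} with a full quadratic
polynomial in $\log B$ and an error $O(B^{n-1-1/6+\varepsilon})$. As reported
there, Zhai \cite{Zhai} has also improved the error terms of \cite{LWZ}. We do
not recover these refinements.

The argument closest to ours is that of de la Bret\`eche, Destagnol, Liu, Wu
and Zhao \cite[\S3]{BDLWZ} for the surface $S_2$. Following de la Bret\`eche
\cite{B98}, they use the parametrization \eqref{param} below. They then
continue a double Dirichlet series analytically and apply the Tauberian
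theorems in several variables of \cite{B01}, whose proofs rest on complex
integration. We keep the parametrization, and show that when $4\mid n$ the
resulting sum can be evaluated directly.

The general plan of parametrizing, applying M\"obius inversion in several
variables and counting lattice points is familiar from the work of Salberger
\cite{Sa} on toric varieties; see also Heath-Brown and Moroz \cite{HBM}. For
convolutions of multiplicative functions of several variables, see T\'oth
\cite{Toth}. Unweighted counts of pairs of integers whose product is a perfect
power were obtained by Tolev \cite{Tolev}, and by de la Bret\`eche, Kurlberg
and Shparlinski \cite{BKS}.

\subsection{The leading constants}\label{constants}
All references to \cite{LWZ} are to the arXiv version of March 2017. Our
$\mathcal G_n$ is the Euler product denoted there by $\mathscr G(1,2k-1)$.
However, with the Bernoulli number read in absolute value, the two leading
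constants printed there equal $3\mathcal C_n^*$ and $6\mathcal C_n$. There are
two reasons for this.

First, the main term in \cite{LWZ} comes from the pole of $\zeta(s+3w-3)$ in
the variable $w$. Its residue is $1/3$, and this factor is missing from
\cite[(5.14)]{LWZ}. Our factor $1/(3n-4)$ agrees with the one found later for
forms of level one in \cite[Corollary 1.3]{LWW}. Second, a rational point has
two primitive representatives, and the M\"obius inversion in \cite[\S6]{LWZ}
counts both.

\subsection{Outline of the proof of Theorem \ref{thm1}}
Let $r_n(d)$ be the number of vectors in $\Z^n$ with $y_1^2+\cdots+y_n^2=d$.
If $x^3=dz\ne0$, then $x$ and $z$ have the same sign, and the bound $|x|\le B$
follows from $d\le B^2$ and $|z|\le B$. Hence
\begin{equation}\label{start}
N_n^*(B)=2\sum_{\substack{d\le B^2,\ z\le B\\ dz\ \text{a cube}}}r_n(d),
\end{equation}
where $d$ and $z$ run over positive integers. Up to a small error, $r_n(d)$ is
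$A_nd^{n/2-1}$ times a multiplicative function that is close to $1$ at prime
powers. Theorem \ref{thm1} will therefore follow from the next result.

\begin{theorem}\label{thm2}
Let $\kappa, K\ge0$, and let $f$ be a multiplicative function such that
\begin{equation}\label{hyp}
|f(p^\nu)-1|\le K/p
\end{equation}
for all primes $p$ and all $\nu\ge1$. Then, for $B\ge2$,
\begin{align*}
S(B)&:=\sum_{\substack{d\le B^2,\ z\le B\\ dz\ \text{\rm a cube}}}
f(d)\bigg(\frac d{B^2}\bigg)^{\kappa}\\
&\phantom{:}=\frac{\mathcal G(f)}{4(3\kappa+1)}B(\log B)^2+O_{\kappa,K}(B\log B),
\end{align*}
where
\begin{equation}\label{def:Gf}
\mathcal G(f):=\prod_p\bigg\{\bigg(1-\frac1p\bigg)^3
\sum_{\nu\ge0}\frac{f(p^\nu)}{p^{\lceil\nu/3\rceil}}\bigg\}.
\end{equation}
\end{theorem}

In \S\ref{conv} we write $d=ab^2c^3$ and $z=a^2be^3$, and remove all the
arithmetic weights by one convolution. In \S\ref{PfThm2} we evaluate what
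remains. For fixed $a$ and $b$, the variables $c$ and $e$ run independently
over two intervals whose lengths have product $B/(ab)$. The factor
$\frac14(\log B)^2$ then comes from summing $1/(ab)$ over $a^2b\le B$.
Theorem \ref{thm1} is deduced in \S\ref{PfThm1}.

In \S\S\ref{conv}--\ref{PfThm2}, implied constants depend at most on $\kappa$
and $K$.

\section{A convolution associated with $S(B)$}\label{conv}

By considering exponents modulo $3$, we see that the pairs $(d,z)$ whose
product is a cube are given, each exactly once, by
\begin{equation}\label{param}
d=ab^2c^3,\qquad z=a^2be^3,
\end{equation}
where $a,b,c,e$ are positive integers and $ab$ is squarefree. Let $\mu$ be the
M\"obius function, and put $F(a,b,c):=\mu^2(ab)f(ab^2c^3)$. Then
\begin{equation}\label{S:param}
S(B)=\sum_{\substack{ab^2c^3\le B^2\\ a^2be^3\le B}}
F(a,b,c)\bigg(\frac{ab^2c^3}{B^2}\bigg)^{\kappa}.
\end{equation}

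\begin{lemma}\label{lem:g}
There is a function $g$ on $\N^3$ such that
\begin{gather}
F(a,b,c)=\sum_{u\mid a,\ v\mid b,\ w\mid c}g(u,v,w),\label{g1}\\
\sum_{u,v,w\ge1}\frac{|g(u,v,w)|}{(uvw)^{3/4}}\ll1,\qquad
\sum_{u,v,w\ge1}\frac{g(u,v,w)}{uvw}=\mathcal G(f).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
The function $F$ is multiplicative, in the sense that $F(1,1,1)=1$ and
$F(aa',bb',cc')=F(a,b,c)F(a',b',c')$ whenever $\gcd(abc,a'b'c')=1$. Let $g$ be
the multiplicative function defined at each prime $p$ by
\begin{multline}\label{def:g}
\sum_{i,j,l\ge0}g(p^i,p^j,p^l)U^iV^jW^l\\
=(1-U)(1-V)(1-W)\sum_{i,j,l\ge0}F(p^i,p^j,p^l)U^iV^jW^l.
\end{multline}
Dividing by $(1-U)(1-V)(1-W)$ gives \eqref{g1} when $a,b,c$ are powers of $p$.
The general case follows because both sides are multiplicative.

By \eqref{hyp}, every coefficient of \eqref{def:g} has modulus at most
$8(1+K)$. The constant term is $1$. The coefficients of $U$, $V$, $W$ are
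$f(p)-1$, $f(p^2)-1$, $f(p^3)-1$, each of which is $O(1/p)$. Hence
$$
\sum_{i,j,l\ge0}\frac{|g(p^i,p^j,p^l)|}{p^{3(i+j+l)/4}}=1+O(p^{-3/2}),
$$
and taking the product over $p$ gives the first part of \eqref{g2}.

For the second part, put $U=V=W=1/p$ in \eqref{def:g}. On the right only the
triples with $i+j\le1$ contribute. As $(i,j,l)$ runs over these,
$\nu=i+2j+3l$ takes each nonnegative integer value once, and
$i+j+l=\lceil\nu/3\rceil$. So we obtain the factor at $p$ in \eqref{def:Gf}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{PfThm2}

Inserting \eqref{g1} into \eqref{S:param} gives
\begin{equation}\label{S=gT}
S(B)=\sum_{u,v,w\ge1}g(u,v,w)\,T(u,v,w),
\end{equation}
where
$$
T(u,v,w):=\sum_{\substack{ab^2c^3\le B^2,\ a^2be^3\le B\\ u\mid a,\ v\mid b,\ w\mid c}}
\bigg(\frac{ab^2c^3}{B^2}\bigg)^{\kappa}.
$$
Write $\mathcal L:=\log B$. The next estimate places no restriction on the
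size of $u,v,w$, so \eqref{S=gT} will not need to be truncated.

\begin{lemma}\label{lem:T}
Uniformly for $B\ge2$ and $u,v,w\ge1$, we have
$$
T(u,v,w)=\frac{B\mathcal L^2}{4(3\kappa+1)uvw}
+O\bigg(\frac{B\mathcal L}{(uvw)^{3/4}}\bigg).
$$
\end{lemma}

\begin{proof}
\emph{Summation over $c$ and $e$.}
Only pairs $(a,b)$ with $a^2b\le B$ contribute. Fix such a pair, and put
$$
C:=\bigg(\frac{B^2}{ab^2}\bigg)^{1/3},\qquad
E:=\bigg(\frac{B}{a^2b}\bigg)^{1/3}.
$$
The remaining conditions are $c\le C$, $w\mid c$ and $e\le E$, and the summand
is $(c/C)^{3\kappa}$. Observe that
\begin{equation}\label{CE}
CE=\frac B{ab},\qquad C=aE^2\ge E\ge1.
\end{equation}
For every real $\xi>0$ we have
$$
\sum_{1\le m\le\xi}\bigg(\frac m\xi\bigg)^{3\kappa}=\frac{\xi}{3\kappa+1}+O(\xi^{3/4}).
$$
Indeed, for $\xi\ge1$ comparison with an integral gives an error $O(1)$, and
for $\xi<1$ the sum is empty. Taking $\xi=C/w$ and using \eqref{CE}, we find
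that the sum over $c$ and $e$ equals
\begin{multline}\label{inner}
\big(E+O(1)\big)\bigg\{\frac{C}{(3\kappa+1)w}+O\bigg(\frac{C^{3/4}}{w^{3/4}}\bigg)\bigg\}\\
=\frac B{ab}\bigg\{\frac1{(3\kappa+1)w}+O\bigg(\frac1{w^{3/4}E^{1/4}}\bigg)\bigg\}.
\end{multline}

\emph{Summation over $a$ and $b$.}
Write $a=ur$, $b=vs$ and $X:=B/(u^2v)$, so that $E^3=X/(r^2s)$. Summing
\eqref{inner} gives
\begin{equation}\label{T=MR}
T(u,v,w)=\frac B{uv}\bigg\{\frac{M}{(3\kappa+1)w}+O\bigg(\frac{R}{w^{3/4}}\bigg)\bigg\},
\end{equation}
where
$$
M:=\sum_{r^2s\le X}\frac1{rs},\qquad
R:=\sum_{r^2s\le X}\frac1{rs}\bigg(\frac{r^2s}X\bigg)^{1/12}.
$$
Since $\sum_{s\le Y}s^{-11/12}\le12Y^{1/12}$, we have
$R\ll\sum_{r\le\sqrt X}1/r\ll\mathcal L$. If $X\ge1$, then
$$
M=\sum_{s\le X}\frac1s\bigg(\frac12\log\frac Xs+O(1)\bigg)
=\frac14(\log X)^2+O(\mathcal L),
$$
and $0\le\mathcal L^2-(\log X)^2\le2\mathcal L\log(u^2v)$. If $X<1$, then $M=0$
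and $\mathcal L^2\le\mathcal L\log(u^2v)$. In both cases
$$
M=\tfrac14\mathcal L^2+O\big(\mathcal L\log(2uv)\big).
$$
The lemma follows from \eqref{T=MR}, since $\log(2uv)\ll(uv)^{1/4}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm2}]
Insert Lemma \ref{lem:T} into \eqref{S=gT}. By \eqref{g2}, the main terms add
up to $\mathcal G(f)B\mathcal L^2/(4(3\kappa+1))$, and the error terms to
$O(B\mathcal L)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{PfThm1}

From now on $n=4k$ and $\kappa=2k-1$, and implied constants depend only on $n$.

\subsection{Application of Theorem \ref{thm2}}
For a prime $p$ write $t=p^{-\kappa}$. Let $f_n$ be the multiplicative function
given, for $\nu\ge1$, by
\begin{equation}\label{def:fn}
f_n(p^\nu):=
\begin{cases}
1+t+\cdots+t^\nu&\text{if }p>2,\\[1mm]
1+(-1)^k\big(\sum_{1\le j<\nu}t^j-t^\nu\big)&\text{if }p=2.
\end{cases}
\end{equation}
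Then $|f_n(p^\nu)-1|\le t/(1-t)\le2/p$, so \eqref{hyp} holds with $K=2$.

The only result that we quote is the classical formula for sums of $4k$
squares, which is also the starting point of \cite{LWZ}. It states that, for
$d\ge1$,
\begin{equation}\label{rn}
r_n(d)=A_nd^{\kappa}f_n(d)+\Delta_n(d),
\end{equation}
where $\Delta_4(d)=0$ and $\Delta_n(d)\ll d^{n/4}$ for $n\ge8$. For $n=4$ this
is Jacobi's four-square theorem. For $n\ge8$ it is Hardy's asymptotic formula
with the singular series evaluated; see \cite[pp.~155 and 163]{Gr} or
\cite[Chapter 11]{Iw}.

In all cases $\Delta_n(d)\ll d^{\kappa-1}\le B^{2\kappa-2}$ for $d\le B^2$. The
sum \eqref{start} has at most $B^2$ terms, because $(d,z)$ is determined by
the positive integers $x=(dz)^{1/3}\le B$ and $z\le B$. Hence, with $f=f_n$,
$$
N_n^*(B)=2A_nB^{n-2}S(B)+O(B^{n-2}).
$$
Since $2(3\kappa+1)=3n-4$, Theorem \ref{thm2} gives
\begin{equation}\label{N*final}
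N_n^*(B)=\frac{A_n\mathcal G(f_n)}{3n-4}B^{n-1}(\log B)^2+O\big(B^{n-1}\log(2B)\big)
\end{equation}
for $B\ge2$. This also holds, trivially, for $1\le B<2$.

\subsection{Evaluation of $\mathcal G(f_n)$}
Fix $p$, and put $\omega_j:=\sum_{\nu\ge j}p^{-\lceil\nu/3\rceil}$. Then
$\omega_{j+3}=\omega_j/p$, so $(1-1/p)\omega_j$ is the sum of the first three
terms of $\omega_j$. Thus
$$
\bigg(1-\frac1p\bigg)(\omega_0,\omega_1,\omega_2)
=\bigg(1+\frac2p,\ \frac3p,\ \frac2p+\frac1{p^2}\bigg).
$$
We insert \eqref{def:fn} into \eqref{def:Gf} and collect powers of $t$. For
$p>2$,
\begin{align*}
\sum_{\nu\ge0}\frac{f_n(p^\nu)}{p^{\lceil\nu/3\rceil}}
=\sum_{j\ge0}\omega_jt^j
&=\frac{\omega_0+\omega_1t+\omega_2t^2}{1-t^3/p}\\
&=\frac{1+2p^{-1}+3p^{-2k}+2p^{1-4k}+p^{-4k}}{(1-p^{-1})(1-p^{2-6k})}.
\end{align*}
For $p=2$ we have $(\omega_0,\dots,\omega_4)=(4,3,\frac52,2,\frac32)$, and so
\begin{align*}
\sum_{\nu\ge0}\frac{f_n(2^\nu)}{2^{\lceil\nu/3\rceil}}
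&=\omega_0+(-1)^k\sum_{j\ge1}\big(\omega_{j+1}-2^{-\lceil j/3\rceil}\big)t^j\\
&=4+(-1)^k\,\frac{2t+\frac32t^2+t^3}{1-t^3/2}
=\frac{8\theta_n}{1-2^{2-6k}}.
\end{align*}
Multiplying by $(1-1/p)^3$ and taking the product over $p$, we obtain
$\mathcal G(f_n)=\mathcal G_n$. Together with \eqref{N*final}, this proves
\eqref{eq:N*}.

When $n=4$ we have $A_4=8$ and $\theta_4=9/32$, and the product over odd
primes in $\mathcal G_4$ is $\prod_{p>2}(1-p^{-3})^2=64/(49\zeta(3)^2)$. This
gives the stated values of $\mathcal C_4^*$ and $\mathcal C_4$.

\subsection{Completion of the proof}
Put $Y:=B^{1/(n-1)}$ and suppose that $Y\ge2$. Every rational point has exactly
two primitive representatives, so M\"obius inversion gives
$$
2N_n(B)=\sum_{m\le Y}\mu(m)N_n^*(Y/m).
$$
By \eqref{N*final}, the right-hand side equals
\begin{multline*}
B\sum_{m\le Y}\frac{\mu(m)\mathcal C_n^*(\log Y)^2+O\big(\log(2m)\log Y\big)}{m^{n-1}}\\
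=\frac{\mathcal C_n^*}{\zeta(n-1)}B(\log Y)^2+O(B\log Y).
\end{multline*}
Since $\log Y=(\log B)/(n-1)$, this is \eqref{eq:N}. \qed

\begin{thebibliography}{99}

\bibitem{BM}
V. V. Batyrev and Yu. I. Manin,
\emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques},
Math. Ann. \textbf{286} (1990), 27--43.

\bibitem{BT}
V. V. Batyrev and Y. Tschinkel,
\emph{Tamagawa numbers of polarized algebraic varieties},
Ast\'erisque \textbf{251} (1998), 299--340.

\bibitem{B98}
R. de la Bret\`eche,
\emph{Sur le nombre de points de hauteur born\'ee d'une certaine surface cubique singuli\`ere},
Ast\'erisque \textbf{251} (1998), 51--77.

\bibitem{B01}
R. de la Bret\`eche,
\emph{Estimation de sommes multiples de fonctions arithm\'etiques},
Compositio Math. \textbf{128} (2001), 261--298.

\bibitem{BDLWZ}
R. de la Bret\`eche, K. Destagnol, J. Liu, J. Wu and Y. Zhao,
\emph{On a certain non-split cubic surface},
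Sci. China Math. \textbf{62} (2019), 2435--2446; arXiv:1709.09476.

\bibitem{BKS}
R. de la Bret\`eche, P. Kurlberg and I. E. Shparlinski,
\emph{On the number of products which form perfect powers and discriminants of multiquadratic extensions},
arXiv:1901.10694.

\bibitem{Gr}
E. Grosswald,
\emph{Representations of integers as sums of squares},
Springer, New York, 1985.

\bibitem{HBM}
D. R. Heath-Brown and B. Z. Moroz,
\emph{The density of rational points on the cubic surface $X_0^3=X_1X_2X_3$},
Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 385--395.

\bibitem{Iw}
H. Iwaniec,
\emph{Topics in classical automorphic forms},
Graduate Studies in Mathematics 17, Amer. Math. Soc., Providence, 1997.

\bibitem{LWW}
J. Liu, T. Wen and J. Wu,
\emph{Manin's conjecture for singular cubic hypersurfaces},
arXiv:2111.04341.

\bibitem{LWZ}
J. Liu, J. Wu and Y. Zhao,
\emph{Manin's conjecture for a class of singular cubic hypersurfaces},
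Int. Math. Res. Not. IMRN (2019), no.~7, 2008--2043; arXiv:1703.06148.

\bibitem{Sa}
P. Salberger,
\emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties},
Ast\'erisque \textbf{251} (1998), 91--258.

\bibitem{Tolev}
D. I. Tolev,
\emph{On the number of pairs of positive integers $x_1,x_2\le H$ such that $x_1x_2$ is a $k$-th power},
arXiv:0909.2811.

\bibitem{Toth}
L. T\'oth,
\emph{Multiplicative arithmetic functions of several variables: a survey},
arXiv:1310.7053.

\bibitem{Zhai}
W. Zhai,
\emph{Manin's conjecture for a class of singular cubic hypersurfaces},
Front. Math. China, doi:10.1007/s11464-021-0945-2.

\end{thebibliography}

\end{document}
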